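# One-dimensional symmetry of stable solutions beyond the parabolicity threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Farina, Novaga and Pinamonti proved that suitably stable solutions of $-\operatorname{div}(e^{G}a(|\nabla u|)\nabla u)=f(u)e^{G}$ are one-dimensional if their energy in $B_R$ is $O(R^2)$. The known refinements of this kind of criterion reach $R^2\log R$, but not $R^2\log^\beta R$ with $\beta>1$, where the underlying linear Liouville theorem is false. We prove that, when $G$ is constant, symmetry nevertheless holds for every $\beta<3$, in every dimension and for every $f$. For general $G$ we determine the optimal growth condition. The counterexamples are monotone, and for the $p$-Laplacian $G$ can be taken concave with arbitrarily small Hessian.

## 1. Introduction

### Setting

Let $n\ge2$. We study
$$-\operatorname{div}\big(e^{G}a(|\nabla u|)\nabla u\big)=f(u)e^{G}\quad\text{in }\mathbb R^n \tag{1}$$
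under the standing assumptions of [FNP]: $f\in C^1(\mathbb R)$, $G\in C^2(\mathbb R^n)$, $a\in C^{1,1}_{loc}(0,\infty)$, and
$$a(t)>0,\qquad \lambda_1(t):=a(t)+ta'(t)>0\qquad(t>0).$$
A *solution* is a weak solution $u\in C^1(\mathbb R^n)\cap C^2(\{\nabla u\ne0\})$ with $\nabla u\in H^1_{loc}$. As in [FNP], we require that either $\nabla u$ never vanishes, or $a\in C^0[0,\infty)$ and $ta(t)\in C^1[0,\infty)$. We do not assume that $u$ is bounded.

Write
$$q=|\nabla u|,\quad \mathcal R=\{q>0\},\quad \nu=\nabla u/q,\quad \rho=a(q)q^2,\quad d\mu=e^Gdx .$$
The matrix $A=a(q)I+(\lambda_1(q)-a(q))\,\nu\otimes\nu$ extends continuously to $\mathbb R^n$. For $h\in L^1_{loc}$, the solution is *$h$-stable* if
$$Q(\varphi):=\int\big(\langle A\nabla\varphi,\nabla\varphi\rangle-f'(u)\varphi^2\big)d\mu\ \ge\int a(q)h\varphi^2d\mu\qquad\forall\varphi\in C_c^1 .$$
It is *stable* if this holds with $h=0$. It is *one-dimensional* if $u(x)=u_0(\omega\cdot x)$ for a unit vector $\omega$. Let $\lambda_G$ be the largest eigenvalue of $D^2G$, and set
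$$E(R)=\int_{B_R}\rho\,d\mu,\qquad \mathcal E(R)=\int_{B_R}\max\{a(q),\lambda_1(q)\}\,q^2\,d\mu .$$
These two energies are comparable if, for some $C_0\ge1$,
$$\lambda_1(t)\le C_0\,a(t)\qquad(t>0). \tag{2}$$
Condition (2) holds for the $p$-Laplacian and for the mean curvature operator.

### Known results

The main theorem of [FNP] states that, under (2), an $h$-stable solution with $h\ge\lambda_G$ is one-dimensional if $E(R)=O(R^2)$. In particular this applies if $n=2$ and $\rho e^G$ is bounded. The proof uses the geometric Poincaré inequality of [SZ, FSV].

For the Laplacian, the same criterion follows from a linear Liouville theorem [BCN, GG, AC]: if $\phi>0$, $\operatorname{div}(\phi^2\nabla\sigma)=0$ and $\int_{B_R}(\phi\sigma)^2=O(R^2)$, then $\sigma$ is constant. Moschini [M] replaced $R^2$ by $R^2\log R$; see [FMV] for related results on manifolds. Villegas [V] found the exact limit of this theorem. A convex increasing bound $\Psi(R)$ is admissible if and only if $\int^\infty dR/\Psi'=\infty$. In particular, the linear theorem fails for $R^2\log^\beta R$ whenever $\beta>1$.

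To my knowledge, no symmetry theorem for general $f$ in dimension 2 or 3 has passed this threshold, even for the Laplacian. The recent planar theorem of [SV] for anisotropic operators assumes a bounded gradient.

More is known in two special situations.

* For the Laplacian and $n\ge4$, the estimates of [HZZ], and the earlier work cited there, give $E(R)\ge cR^\gamma$ with $\gamma>2$ for nonconstant stable solutions. For $n=2,3$ the Hölder estimates of [HZZ] give only $\gamma=n-1$.
* For the Allen–Cahn equation, bounded stable solutions have been classified without an energy assumption in $\mathbb R^3$ [C+, L+] and, according to the preprint [O], up to $\mathbb R^7$. These results do not cover general $f$ or $a$, or unbounded solutions.

### New results

**Theorem A.** *Let $G$ be constant, assume (2), and let $u$ be a stable solution of (1). If*
$$E(R)=O(R^2\log^\beta R)\quad\text{for some }\beta<3,$$
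*then $u$ is one-dimensional.*

In the plane it therefore suffices that $\rho=O(\log^\beta|x|)$ with $\beta<3$. For example, a stable solution of $-\Delta u=f(u)$ in $\mathbb R^2$ is one-dimensional if $|\nabla u|=O(\log^\gamma|x|)$ with $\gamma<3/2$. The linear theory gives this only for $\gamma\le1/2$.

For general drifts we find the exact threshold.

**Theorem B.** *Let $\Psi:[1,\infty)\to(0,\infty)$ be nondecreasing, and consider the condition*
$$\int_1^\infty\frac{R\,dR}{\Psi(R)}=\infty. \tag{P}$$

1. *Assume (P). Let $u$ be an $h$-stable solution with $h\ge\langle D^2G\,\nu,\nu\rangle$ a.e. on $\mathcal R$, and suppose $\mathcal E(R)\le\Psi(R)$ for large $R$. Then $u$ is one-dimensional, and $h=\langle D^2G\,\nu,\nu\rangle$ a.e. on $\mathcal R$.*
2. *Assume that (P) fails. For every $n\ge2$ and every smooth $a$, there are smooth $f,G$ and a smooth $\lambda_G$-stable solution $u$ that is not one-dimensional, with $\partial_1u>0$ and $\mathcal E(R)\le\Psi(R)$ for $R\ge2$.*
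3. *If $a(t)=t^{p-2}$ with $p>1$, then for any constants $h_0\le0$ and $\varepsilon>0$, the example in part 2 can be chosen $h_0$-stable, with $(h_0-\varepsilon)I\le D^2G\le h_0I$.*

Part 1 contains the symmetry theorem of [FNP] and does not require (2). If $h\ge\lambda_G$, it also gives $D^2G\,\omega=\lambda_G\omega$ on $\overline{\mathcal R}$. So $G$ splits as in [FNP] on each slab of $\overline{\mathcal R}$.

The proof of part 1 is a standard capacity argument. The substance of Theorem B is its sharpness for solutions of (1) itself, rather than for an auxiliary linear equation. The case $h_0=-1$ gives weights whose Hessian is close to the Ornstein–Uhlenbeck one. The case $h_0=0$ shows that Theorem A fails, for every $\beta>1$, for some concave $G$ with arbitrarily small Hessian.

I do not know whether the exponent 3 in Theorem A is optimal. Some growth condition is needed, as $u=x_2+x_1^2$ shows.

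### Method

Theorem A uses a fact that the linear theory does not see: level sets cannot cross. Section 3 makes this quantitative. Section 4 combines it with matrix-valued cutoff functions to show that, on each component of $\mathcal R$, the normal $\nu$ lies in a half-circle. Section 5 shows that $\nu$ is then constant on that component.

The equation for the angle of $\nabla u$ used in Section 5 goes back to Farina [F]. Streamlines and flow angles have been used for the planar Euler equations in [HN, GXX]. Non-crossing of characteristics appears as a rigidity mechanism in [JOP].

## 2. Preliminaries and proof of Theorem B(1)

Write $u_v=v\cdot\nabla u$ and $u_i=\partial_iu$. We use the differentiated equation [FNP, Lemmas 2.2 and 2.4]: for compactly supported $\varphi\in H^1$,
$$\int\big(\langle A\nabla u_i,\nabla\varphi\rangle-a(q)\langle\nabla u,\nabla G_i\rangle\varphi-f'(u)u_i\varphi\big)d\mu=0. \tag{3}$$
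By mollification, the stability inequality holds for bounded, compactly supported $H^1$ functions.

Define the curvature density $\kappa\in L^1_{loc}$ to be zero outside $\mathcal R$, and on $\mathcal R$ set
$$\kappa=\sum_i\langle A\nabla u_i,\nabla u_i\rangle-\langle A\nabla q,\nabla q\rangle
=q^2\big(a|\nabla_T\nu|^2+\lambda_1|\partial_\nu\nu|^2\big). \tag{4}$$
Here $\nabla_T$ is the derivative along $\nu^\perp$. Recall that $D^2u=0$ a.e. outside $\mathcal R$.

Let $\eta$ be Lipschitz with compact support. Testing (3) with $u_i\eta^2$ and summing over $i$ gives the identity behind the geometric Poincaré inequality:
$$Q(q\eta)-\int h\rho\eta^2d\mu=\int\big(q^2\langle A\nabla\eta,\nabla\eta\rangle-V\eta^2\big)d\mu, \tag{5}$$
where $V=\kappa+\rho\,(h-\langle D^2G\,\nu,\nu\rangle)$.

**Lemma 1.** *If $\nu$ is locally constant on $\mathcal R$, then $u$ is one-dimensional.*

*Proof.* Let $x\in\mathcal R$ and $H=x+\nu(x)^\perp$. The set $\{y\in H:\nabla u(y)=\nabla u(x)\}$ is closed. It is also open in $H$, because near each of its points $u$ depends only on the coordinate along $\nu(x)$. Hence $\nabla u$ is constant on $H$. Any two such hyperplanes are parallel, since otherwise they would meet. Thus $\nabla u$ is everywhere parallel to a fixed vector. ∎

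*Proof of Theorem B(1).* Put $b_k=4^k/\Psi(2^{k+1})$. By (P), $\sum b_k=\infty$. Fix a large $m$ and let $S=\sum_{k=m}^Nb_k$.

Let $\eta$ be the radial function that equals 1 on $B_{2^m}$, decreases linearly by $b_k/S$ on $2^k\le|x|\le2^{k+1}$ for $m\le k\le N$, and vanishes outside $B_{2^{N+1}}$. Since $V\ge0$, identity (5) gives
$$\int_{B_{2^m}}V\,d\mu\le S^{-2}\sum_{k=m}^Nb_k^2\,4^{-k}\Psi(2^{k+1})=S^{-1}.$$
Let $N\to\infty$ and then $m\to\infty$. Both nonnegative terms of $V$ vanish a.e., and Lemma 1 applies. ∎

## 3. A quantitative non-crossing lemma

In Sections 3–5 we take $G=0$ and assume (2).

For unit vectors $e,e'$, let $d(e,e')\in[0,\pi/2]$ be the angle between the lines they span. Fix $0<r<R$ and a union $\Omega$ of connected components of $\mathcal R$. Put
$$\Omega(e,\sigma)=\{x\in\Omega:\ d(\nu(x),e)\le\sigma\}.$$
A *cap* is a pair $(e,\sigma)$ with $|e|=1$ and $0<\sigma\le1/100$. Let $K=320\cdot2^{n+1}C_0$. We call a cap *heavy* if
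$$\int_{\Omega(e,\sigma)\cap B_R}\rho\ >\ K\left(\frac{R^2}{\sigma^3}\int_{\Omega(e,2\sigma)\cap(B_{11R/\sigma}\setminus B_r)}\kappa\ +\ \frac Rr\,E(2r)\right). \tag{6}$$

**Lemma 2.** *If $(e,\sigma)$ and $(e',\sigma')$ are heavy, then $d(e,e')\le10\max\{\sigma,\sigma'\}$.*

*Proof.* **Step 1: variation along level sets.** Let $b=a(q)q$. This function is continuous on $\mathbb R^n$ and positive exactly on $\mathcal R$. On $\mathcal R$ put $k=(C_0\kappa/\rho)^{1/2}$.

For a unit vector $\tau\perp\nu$, the symmetry of $D^2u$ gives $\partial_\tau q=q\langle\partial_\nu\nu,\tau\rangle$. Hence $|\partial_\tau\log b|\le(\lambda_1/a)|\partial_\nu\nu|$. By (2) and (4),
$$|\partial_\tau\nu|\le k,\qquad|\partial_\tau\log b|\le k. \tag{7}$$

**Step 2: lifting paths to level sets.** Let $(e,\sigma)$ be heavy, and put $X=\Omega(e,\sigma)\cap B_R$. Let $\gamma:[0,L]\to e^\perp$ be a unit-speed path made of at most two segments, with $\gamma(0)=0$ and $L\le5R/\sigma$.

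On $\{u_e\ne0\}$, let $\Gamma_t$ be the local flow of
$$W_t=\dot\gamma(t)-\frac{\dot\gamma(t)\cdot\nabla u}{u_e}\,e .$$
This field is $C^1$ in space and tangent to the level sets of $u$. Since $\operatorname{div}(u_eW_t)=0$, the flow preserves $|u_e|\,dx$. If $\Pi$ is the orthogonal projection onto $e^\perp$, then $\Pi\Gamma_t(x)=\Pi x+\gamma(t)$. Also, $|W_t|<2$ wherever $d(\nu,e)<\pi/3$.

Start at $x\in X\setminus B_{2r}$, and stop at the first time $t(x)$ at which
$$\int_0^tk(\Gamma_s(x))\,ds=\frac\sigma2\qquad\text{or}\qquad\int_0^t\mathbf 1_{B_{2r}}(\Gamma_s(x))\,ds=\frac r2 .$$
By (7) and continuity, until it stops the trajectory satisfies $d(\nu,e)\le2\sigma$ and $b\ge b(x)/2$. It cannot enter $B_r$, so it lies in
$$Z:=\Omega(e,2\sigma)\cap(B_{11R/\sigma}\setminus B_r).$$
These bounds keep it in a compact subset of $\Omega\cap\{u_e\neq0\}$. It therefore exists until it stops or reaches time $L$.

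Call $x\in X$ *bad for $\gamma$* if $x\in B_{2r}$ or if its trajectory stops in $[0,L]$. Otherwise call it *good*. For a stopped trajectory, the Cauchy–Schwarz inequality gives
$$1\le\int_0^{t(x)}\Theta(\Gamma_t(x))\,dt,\qquad\Theta:=\frac{4L}{\sigma^2}k^2\mathbf 1_Z+\frac2r\mathbf 1_{B_{2r}}.$$
Multiply by $\rho(x)$ and use $\rho(x)\le4\,b(\Gamma_t(x))\,|u_e(x)|$. Then integrate over the stopped points and substitute $y=\Gamma_t(x)$. A given $y$ can occur only when $|\Pi y-\gamma(t)|<R$, and these times have total length at most $4R$. Since $b|u_e|\le\rho$, we obtain
$$\int_{\rm bad}\rho\le E(2r)+16R\int\rho\,\Theta
\le320C_0\frac{R^2}{\sigma^3}\int_Z\kappa+33\frac RrE(2r)
<2^{-n-1}\int_X\rho. \tag{8}$$

**Step 3: long level curves in a common plane.** Let $\bar\sigma=\max\{\sigma,\sigma'\}$, and suppose that $\alpha:=d(e,e')>10\bar\sigma$. Let $P=\operatorname{span}(e,e')$, and choose unit vectors $\tau,\tau'\in P$ with $\tau\perp e$ and $\tau'\perp e'$. If $n=2$, give $P^\perp=\{0\}$ the counting measure.

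For $w\in P^\perp\cap B_{2R}$, consider the two paths
$$0\ \longrightarrow\ w\ \longrightarrow\ w\pm(4R/\sigma)\tau .$$
By (8) and Fubini's theorem, some $x\in X$ is good for both paths for all $w$ outside a set of relative measure at most $2^{-n}$.

Let $x^\perp$ be the $P^\perp$-component of $x$, and take $w=z-x^\perp$. It follows that, for at least three quarters of the points $z\in P^\perp\cap B_R$, the plane $z+P$ contains a continuous curve
$$s\mapsto p+s\tau+g(s)e\quad(|s|\le4R/\sigma),\qquad|p|\le5R,\quad|g(s)|\le3\sigma|s|,$$
along which $d(\nu,e)\le2\sigma$.

The same holds for $(e',\sigma')$, with a curve $s'\mapsto\tilde p+s'\tau'+\tilde g(s')e'$. Choose a $z$ that works for both caps.

**Step 4: the curves meet.** We must solve
$$s\tau-s'\tau'=\tilde p-p+\tilde g(s')e'-g(s)e .$$
On the square $|s|,|s'|\le4R/\bar\sigma$, the right side lies in $P$ and has norm at most $34R$. The left side is a linear isomorphism onto $P$, and
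$$\max\{|s|,|s'|\}\le\frac{|s\tau-s'\tau'|}{\sin\alpha}\le\frac{|s\tau-s'\tau'|}{9\bar\sigma}.$$
Since $34/9<4$, Brouwer's fixed point theorem gives a solution in the square. At the intersection point, $\alpha\le d(e,\nu)+d(\nu,e')\le4\bar\sigma$, a contradiction. ∎

**Notation for Sections 4 and 5.** Assume the hypotheses of Theorem A, with $0\le\beta<3$. Let $T$ be a large integer. Constants $c,C>0$ may depend on $u$, but not on $T$. Put
$$\delta=\frac{\log^2T}{T},\qquad\mathcal A_R=B_{T^{10}R}\setminus B_{T^{-10}R}.$$
We use Lemma 2 with $2^T\le R\le2^{2T}$ and $r=T^{-10}R$. Then $(R/r)E(2r)\le CR^2T^{-7}$. So every cap with $\sigma\ge T^{-3}$ that is **not** heavy satisfies
$$R^{-2}\int_{\Omega(e,\sigma)\cap B_R}\rho\le C\sigma^{-3}\int_{\Omega(e,2\sigma)\cap\mathcal A_R}\kappa+CT^{-7}. \tag{9}$$

## 4. Matrix cutoffs and reduction to a half-circle

Since $G=0$, equation (3) shows that for all $v,w\in\mathbb R^n$ the field
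$$J_{v,w}=A(u_v\nabla u_w-u_w\nabla u_v)$$
is weakly divergence free.

For integers $T<j\le3T$ and $T\le m\le2T$, define the positive definite matrices
$$M_j=I+4^{-j}\int_{B_{2^j}}\rho\,\nu\otimes\nu,\qquad S_m=\sum_{m<j\le3T}M_j^{-1}.$$
The energy bound gives
$$cT^{1-\beta}I\le S_m\le2T\,I. \tag{10}$$
For a unit vector $e$, let
$$\operatorname{cap}_m(e)=\max\{\langle S_m^{-1}v,v\rangle:\ |v|=1,\ v\perp e\}.$$

**Lemma 3.** *For every $v\in\mathbb R^n$ there is a bounded, compactly supported $\psi_v\in H^1$ with*
$$\psi_v=u_v\ \text{ in }B_{2^m},\qquad Q(\psi_v)\le4C_0\langle S_m^{-1}v,v\rangle. \tag{11}$$
*Moreover,*
$$\int_{\mathcal R\cap B_{2^m}}\frac{\kappa}{\operatorname{cap}_m(\nu)}\le4nC_0. \tag{12}$$

*Proof.* Let $\xi=\xi(|x|)$ be Lipschitz, $\mathbb R^n$-valued and compactly supported, and put $\psi=\xi\cdot\nabla u$. Testing (3) with $\xi_i\psi$ and summing over $i$ gives
$$Q(\psi)=\int\Big\langle A\frac x{|x|},\frac x{|x|}\Big\rangle(\xi'\cdot\nabla u)^2+\sum_{i,l}\int J_{e_i,e_l}\cdot\xi_l\nabla\xi_i .$$
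Each field $\xi_l\nabla\xi_i$ is the gradient of the compactly supported Lipschitz function $-\int_{|x|}^\infty\xi_l\xi_i'$. Hence the last sum vanishes.

Take $\xi=v$ on $[0,2^m]$. For $m<j\le3T$, let $\xi$ be affine on $[2^{j-1},2^j]$ with increment $\Delta_j=-M_j^{-1}S_m^{-1}v$. These increments sum to $-v$, so we may put $\xi=0$ beyond $2^{3T}$. Since $A\le C_0aI$,
$$Q(\psi)\le4C_0\sum_j\langle M_j\Delta_j,\Delta_j\rangle=4C_0\langle S_m^{-1}v,v\rangle .$$
This proves (11).

Now let $Y=(Y_1,\dots,Y_n)$ with $Y_i=\psi_{S_m^{1/2}e_i}$. From $Q(|Y|)\ge0$ and (11),
$$\int\Big(\sum_i\langle A\nabla Y_i,\nabla Y_i\rangle-\langle A\nabla|Y|,\nabla|Y|\rangle\Big)\le\sum_iQ(Y_i)\le4nC_0 .$$
The integrand is nonnegative a.e.

On $\mathcal R\cap B_{2^m}$ we have $Y=qS_m^{1/2}\nu$. At a point of this set, choose orthonormal coordinates that diagonalize $A$, with eigenvalues $a_l$. The integrand then equals
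$$q^2\sum_la_l\min_{t\in\mathbb R}\big|S_m^{1/2}(\partial_l\nu-t\nu)\big|^2 .$$
For $y\perp\nu$ and $t\in\mathbb R$,
$$|y|^2=\langle y,y-t\nu\rangle\le\operatorname{cap}_m(\nu)^{1/2}\,|y|\,\big|S_m^{1/2}(y-t\nu)\big| .$$
Taking $y=\partial_l\nu$ shows that the integrand is at least $\kappa/\operatorname{cap}_m(\nu)$. This proves (12). ∎

**Lemma 4.** *There are integers $m=m(T)\in[T,2T]$ and unit vectors $e_T$ such that $\operatorname{cap}_m(e_T)\to0$ as $T\to\infty$.*

*Proof.* **Choice of scale.** Let $\ell=\lfloor T/\log T\rfloor$. By (10), $\det S_m$ decreases by a factor at most $T^C$ as $m$ runs over $[T,2T]$. Splitting this range into blocks of length $\ell$, we find $m\in[T+\ell,2T]$ with $\det S_{m-\ell}\le C\det S_m$. Since $\det(I+N)\ge1+\operatorname{tr}N$ for $N\ge0$,
$$\sum_{m-\ell<j\le m}\operatorname{tr}(S_m^{-1}M_j^{-1})\le C .$$

Write $\operatorname{cap}=\operatorname{cap}_m$. For $m-\ell<j\le m-\ell/2$, the annuli $\mathcal A_{2^j}$ lie in $B_{2^m}$, and each point belongs to at most $C\log T$ of them. By (12) and averaging, one of these indices $j$ satisfies, with $R=2^j$,
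$$S_m^{-1}\le C\delta M_j,\qquad\int_{\mathcal R\cap\mathcal A_R}\frac\kappa{\operatorname{cap}(\nu)}\le C\delta. \tag{13}$$
The first inequality gives, for every unit vector $e$,
$$\operatorname{cap}(e)\le C\delta\,(1+\mathcal X(e)),\qquad\mathcal X(e):=R^{-2}\int_{B_R}\rho\,d(\nu,e)^2. \tag{14}$$
A unit vector orthogonal to $\nu$ is within distance $d(\nu,e)$ of its projection onto $e^\perp$. Hence (10) gives
$$\operatorname{cap}(\nu)\le2\operatorname{cap}(e)+CT^{\beta-1}d(\nu,e)^2. \tag{15}$$

**Choice of direction.** Take $\Omega=\mathcal R$. Consider only the radii $\sigma=2^{-i}/100$, $i\ge0$, down to a smallest one $\sigma_*\in[T^{-3/2},2T^{-3/2})$. Let $(e,\bar\sigma)$ be a heavy cap with the smallest such radius. If there is no heavy cap, take $\bar\sigma=1/100$ and any $e$.

We cover the sphere of directions as follows.

* For each $\sigma\ge\bar\sigma$, cover the ring $\{10\sigma<d(\cdot,e)\le20\sigma\}$ by $C$ caps of radius $\sigma$ centred in the ring. For $\sigma=1/100$, use the whole set $\{d(\cdot,e)>10\sigma\}$ instead. By Lemma 2, none of these caps is heavy.
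* If $\bar\sigma>\sigma_*$, cover $\{d(\cdot,e)\le10\bar\sigma\}$ by $C$ caps of radius $\bar\sigma/2$ centred in this set. By minimality, none is heavy.
* If $\bar\sigma=\sigma_*$, leave $\{d(\cdot,e)\le10\bar\sigma\}$ uncovered. It contributes at most $C\sigma_*^2T^\beta\le C$ to $\mathcal X(e)$.

On the double of any selected cap of radius $\sigma$, we have $d(\nu,e)\le C\sigma$. By (9), (13) and (15), that cap contributes at most
$$C\delta\,\sigma^{-1}\big(\operatorname{cap}(e)+T^{\beta-1}\sigma^2\big)+C\sigma^2T^{-7}$$
to $\mathcal X(e)$. Summing over the dyadic radii,
$$\mathcal X(e)\le C\big(1+\delta T^{3/2}\operatorname{cap}(e)+\delta T^{\beta-1}\big).$$
Insert this in (14). Since $\delta^2T^{3/2}\to0$, the term containing $\operatorname{cap}(e)$ can be absorbed. Therefore
$$\operatorname{cap}(e)\le C\big(\delta+T^{\beta-3}\log^4T\big)\longrightarrow0 .\qquad∎$$

**Proposition 5.** *Let $\Omega$ be a component of $\mathcal R$ on which $\nu$ is not constant. Then there are orthonormal vectors $\omega,v$ and a function $\theta\in C^1(\Omega)$ with*
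$$\nu=\cos\theta\,\omega+\sin\theta\,v,\qquad0<\theta<\pi\quad\text{in }\Omega .$$

*Proof.* Along a subsequence, $e_T\to\omega$. Fix $w\perp\omega$, and let $w_T$ be its projection onto $e_T^\perp$. Then $w_T\to w$. By Lemmas 3 and 4,
$$Q(|\psi_{w_T}|)=Q(\psi_{w_T})\to0.$$
The form $Q$ is nonnegative. By Cauchy–Schwarz, its bilinear form satisfies $Q(|\psi_{w_T}|,\varphi)\to0$ for each $\varphi\in C_c^\infty$.

On any fixed ball, $|\psi_{w_T}|=|u_{w_T}|$ for large $T$, and these functions converge weakly in $H^1$ to $|u_w|$. Thus $|u_w|$ is a nonnegative weak solution of
$$\operatorname{div}(A\nabla z)+f'(u)z=0.$$
This equation is locally uniformly elliptic in $\Omega$, with locally bounded coefficients. By Harnack's inequality [GT, Theorem 8.20], $u_w$ either vanishes identically in $\Omega$ or has no zero there. This holds for every $w\perp\omega$.

Choose $x_0\in\Omega$ with $\nu(x_0)\ne\pm\omega$, and let $v$ be the normalized projection of $\nu(x_0)$ onto $\omega^\perp$. Then $u_v>0$ in $\Omega$, and $u_w\equiv0$ in $\Omega$ for every $w\perp\omega,v$. ∎

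## 5. Proof of Theorem A

Suppose that $u$ is not one-dimensional. By Lemma 1 and Proposition 5, there is a component $\Omega$ with a nonconstant angle $\theta:\Omega\to(0,\pi)$. In $\Omega$, the divergence-free field $J=J_{\omega,v}$ satisfies
$$J=q^2A\nabla\theta,\qquad J\cdot\nabla\theta=\kappa,\qquad|J|^2\le C_0\rho\kappa. \tag{16}$$

Put $\theta_1=\theta$ and $\theta_2=\pi-\theta$. Since $\theta$ is not constant, we can choose $\alpha_i>\inf_\Omega\theta_i$ with $\alpha_1+\alpha_2<\pi$. In this section let $\sigma_*=T^{-2}\log^8T$, and define
$$\Omega_i=\{x\in\Omega:\theta_i<\alpha_i\},\qquad s_i=\min\{\theta_i,\alpha_i-\theta_i\},\qquad D_i(R)=\int_{\Omega_i\cap B_R}\frac\kappa{s_i+\sigma_*}.$$

**Step 1: choice of scale.** The density $\kappa$ does not vanish identically on $\Omega_i$. Otherwise $(\alpha_i-\theta_i)^+$ would be a positive constant on the connected set $\Omega$. Hence $D_i(R)\ge c$ for $R\ge R_0$, with $c$ and $R_0$ independent of $T$.

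On the other hand, (5) gives $\int_{B_R}\kappa\le CR^{-2}E(2R)$. So $D_i(R)\le T^C$ for $R\le2^{3T}$.

There are at least $cT/\log T$ radii of the form $R=2^TT^{20k}$, $k\in\mathbb N$, in $[2^T,2^{2T}]$. The corresponding annuli $\mathcal A_R$ are disjoint. Across one of them, the nondecreasing function $\log(D_1D_2)$ increases by at most $C\delta$. Fix that $R$. Then
$$\int_{\Omega_i\cap\mathcal A_R}\frac\kappa{s_i+\sigma_*}\le C\delta\,D_i(T^{-10}R),\qquad i=1,2. \tag{17}$$

**Step 2: one side has no heavy cap.** Regard $\theta_i$ and $s_i$ also as functions of a direction $e$ in the open half-circle of Proposition 5. A *cap of type $i$* is a cap $(e,\epsilon s_i(e))$ with $s_i(e)\ge\sigma_*$. Here $\epsilon>0$ is a small constant depending only on $\pi-\alpha_1-\alpha_2$.

If $e$ and $e'$ are the centres of caps of types 1 and 2, then
$$d(e,e')\ge\min\{s_1(e)+s_2(e'),\ \pi-\alpha_1-\alpha_2\}.$$
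For small $\epsilon$, this exceeds ten times both radii. By Lemma 2, applied to the component $\Omega$, there is an $i$ such that no cap of type $i$ is heavy. Fix this $i$, and put $D=D_i(T^{-10}R)\ge c$.

For $t=2^k\sigma_*\le\pi/2$, $k\ge0$, let $Z_t=\Omega_i\cap\{t\le s_i<2t\}$. The corresponding directions are covered by $C$ caps of type $i$ with radii comparable to $t$. For each of them, the set $\Omega(e,2\sigma)$ lies in $\Omega_i\cap\{s_i\le3t\}$. By (17) and (9),
$$\int_{Z_t\cap\mathcal A_R}\kappa\le Ct\,\delta D,\qquad R^{-2}\int_{Z_t\cap B_R}\rho\le Ct^{-2}\delta D. \tag{18}$$
We absorbed the term $T^{-7}$ using $D\ge c$.

On the remaining set $Z_*=\Omega_i\cap\{s_i<\sigma_*\}$, we use (17) and the energy bound:
$$\int_{Z_*\cap\mathcal A_R}\kappa\le C\sigma_*\delta D,\qquad R^{-2}\int_{Z_*\cap B_R}\rho\le CT^\beta. \tag{19}$$

**Step 3: a flux estimate.** Define
$$g(\vartheta)=\int_\vartheta^{\alpha_i}\frac{dy}{\min\{y,\alpha_i-y\}+\sigma_*}\quad(0\le\vartheta\le\alpha_i),\qquad g(\vartheta)=0\quad(\vartheta>\alpha_i).$$
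Then $0\le g\le C\log T$. Let $\eta$ be a nonnegative cutoff, equal to 1 in $B_{R/2}$ and supported in $B_R$, with $|\nabla\eta|\le C/R$.

We test $\operatorname{div}J=0$ in $\Omega$ with $g(\theta_i)\eta$. To justify this, first multiply by $\chi(q/s)$, where $\chi$ is Lipschitz, $\chi=0$ on $[0,1]$ and $\chi=1$ on $[2,\infty)$. The product has compact support in $\Omega$. Since $|J|\le C_R\,q|D^2u|$ in $B_R$, the extra term is at most
$$C_{R,T}\int_{B_R\cap\{0<q<2s\}}|D^2u|^2,$$
which tends to zero as $s\to0$.

Using (16), we obtain
$$D\le\int_{\Omega_i}\frac{\kappa\,\eta}{s_i+\sigma_*}\le\frac{C\log T}{R}\int_{\Omega_i\cap(B_R\setminus B_{R/2})}\sqrt{\rho\kappa}.$$
Apply Cauchy–Schwarz on each $Z_t$ and on $Z_*$. By (18) and (19),
$$D\le C\log T\Big(\delta\,\sigma_*^{-1/2}D+\big(T^\beta\sigma_*\delta D\big)^{1/2}\Big).$$
Since $\delta\sigma_*^{-1/2}\log T=1/\log T$, the first term can be absorbed for large $T$. Hence
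$$c\le D\le C\,T^\beta\sigma_*\delta\log^2T=C\,T^{\beta-3}\log^{12}T .$$
This is impossible for large $T$, because $\beta<3$. Theorem A is proved. ∎

## 6. Proof of Theorem B(2) and B(3)

Assume that (P) fails. We perturb a one-dimensional solution in a cube, and then correct $G$ so that (1) still holds exactly.

**Step 1: a weight on the line.** Define $w:\mathbb R\to(0,\infty)$ by
$$\frac1{w(s)}=\int_1^\infty\frac r{r^2+s^2}\,\frac{r\,dr}{\Psi(r)} .$$
For $r\ge1$, each $s$-derivative of the kernel $r/(r^2+s^2)$ is bounded by a constant times the kernel. So $w$ is smooth and $(\log w)''$ is bounded. Clearly $w\ge w(0)$.

For $R\ge2$ and $|s|\le R$, restricting the integral to $[R/2,R]$ gives $1/w(s)\ge R/(10\Psi(R))$. Together with Fubini's theorem, this yields
$$\int_{-R}^Rw\le20\Psi(R),\qquad I_w:=\int_{\mathbb R}\frac{ds}{w(s)}=\pi\int_1^\infty\frac{r\,dr}{\Psi(r)}<\infty. \tag{20}$$

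**Step 2: a one-dimensional solution.** Write $x=(x_1,x')$. We choose functions $U,G_0$ of one variable and a number $k>0$.

*For part 2*, take $U(s)=s$, $G_0=\log w$ and $k=1+\sup|G_0''|$. Set $\tau=0$.

*For part 3*, fix an even smooth function $\chi$ with $0\le\chi\le1$, equal to 1 on $[-1,1]$ and supported in $[-2,2]$. For a small $\tau\in(0,\varepsilon/4]$, take
$$G_0''=h_0-\tau\chi,\quad G_0(0)=G_0'(0)=0,\qquad U'=(we^{-G_0})^{1/p},\qquad k=-h_0+\varepsilon/2 .$$

In both cases:

* $U$ is a smooth increasing diffeomorphism of $\mathbb R$, since $\inf U'>0$.
* $\inf G_0''>-k$.
* The functions $a(U')U'^2e^{G_0}$ and $\lambda_1(U')U'^2e^{G_0}$ are positive constant multiples of $w$, with constants independent of $\tau$.

Define $f\in C^\infty(\mathbb R)$ by
$$f(U)=-e^{-G_0}\big(e^{G_0}a(U')U'\big)'.$$
Then $U(x_1)$ solves (1) with $G$ replaced by $\bar G=G_0(x_1)-k|x'|^2/2$.

**Step 3: the perturbation.** Fix $0\not\equiv\zeta\in C_c^\infty((-1,1)^n)$, and put
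$$u=U(x_1)+t\zeta(x)$$
for small $t>0$. Then $\partial_1u>0$. The function $u$ is not one-dimensional. Indeed, it equals $U(x_1)$ outside the cube, so its direction could only be $e_1$, and this would force $\zeta\equiv0$.

The function $u$ solves (1) with $G=\bar G+g$ exactly when
$$\nabla u\cdot\nabla g=-\frac{\operatorname{div}(a(q)\nabla u)+a(q)\nabla\bar G\cdot\nabla u+f(u)}{a(q)}. \tag{21}$$
The right side is smooth in $(t,x)$, is supported in $\operatorname{supp}\zeta$, and vanishes at $t=0$.

The characteristics of (21) solve $dx'/dx_1=\nabla_{x'}u/\partial_1u$. They foliate $\mathbb R^n$ and are parallel to $e_1$ outside $\operatorname{supp}\zeta$. Integrate (21) along them, with $g=0$ for $x_1\le-1$. The solution $g$ is smooth in $(t,x)$, vanishes when $x'\notin(-1,1)^{n-1}$, and is independent of $x_1$ for $x_1\ge1$. Consequently
$$\|g\|_{C^2(\mathbb R^n)}\le C_\tau t .$$

Outside the cube, $\nu=e_1$ and $D^2G$ is block diagonal, with blocks $G_0''$ and $-kI+O(t)$. For small $t$ it follows that $\lambda_G=G_0''=\langle D^2G\,\nu,\nu\rangle$ there.

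In part 3 we also have $D^2\bar G\le(h_0-\tau)I$ in the cube. Hence $(h_0-\varepsilon)I\le D^2G\le h_0I$ everywhere, once $t$ is small in terms of $\tau$.

**Step 4: energy and stability.** Put $\gamma(x')=e^{-k|x'|^2/2}$. For small $t$, both $a(q)q^2e^G$ and $\lambda_1(q)q^2e^G$ lie between $c\,w(x_1)\gamma(x')$ and $C\,w(x_1)\gamma(x')$, with $c,C$ independent of $\tau$. By (20), $\mathcal E(R)\le C\Psi(R)$ for $R\ge2$.

Take $h=\lambda_G$ in part 2 and $h=h_0$ in part 3. By Step 3, the potential in (5) satisfies
$$0\le Ve^G\le(C\tau+C_\tau t)\,\gamma(x')\,\mathbf 1_{\{|x_1|\le2\}} .$$
For $\eta\in C^1_c$ and each fixed $x'$, the Cauchy–Schwarz inequality gives
$$\sup_{x_1}\eta^2\le I_w\int w\,(\partial_1\eta)^2dx_1.$$
Therefore
$$\int V\eta^2d\mu\le\frac{4I_w(C\tau+C_\tau t)}{c}\int q^2\langle A\nabla\eta,\nabla\eta\rangle\,d\mu .$$
Choose first $\tau$ (in part 3) and then $t$ so small that the factor on the right is at most 1. Every $\varphi\in C_c^1$ has the form $q\eta$ with $\eta\in C^1_c$, so (5) shows that $u$ is $h$-stable.

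Finally, subtract a large constant from $G$. This changes neither the equation nor the stability condition, and gives $\mathcal E(R)\le\Psi(R)$ for $R\ge2$. ∎

## References

[AC] L. Ambrosio, X. Cabré, *Entire solutions of semilinear elliptic equations in $\mathbb R^3$ and a conjecture of De Giorgi*, J. Amer. Math. Soc. 13 (2000), 725–739.

[BCN] H. Berestycki, L. Caffarelli, L. Nirenberg, *Further qualitative properties for elliptic equations in unbounded domains*, Ann. Scuola Norm. Sup. Pisa 25 (1997), 69–94.

[C+] H. Chan, X. Fernández-Real, A. Figalli, E. Florit-Simon, J. Serra, *Stable solutions of the Allen–Cahn equation in dimension three are one-dimensional*, arXiv:2609.30194.

[F] A. Farina, *One-dimensional symmetry for solutions of quasilinear equations in $\mathbb R^2$*, Boll. Unione Mat. Ital. B (8) 6 (2003).

[FMV] A. Farina, L. Mari, E. Valdinoci, *Splitting theorems, symmetry results and overdetermined problems for Riemannian manifolds*, Comm. Partial Differential Equations 38 (2013).

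[FNP] A. Farina, M. Novaga, A. Pinamonti, *Symmetry results for nonlinear elliptic operators with unbounded drift*, NoDEA 21 (2014); arXiv:1306.1313.

[FSV] A. Farina, B. Sciunzi, E. Valdinoci, *Bernstein and De Giorgi type problems: new results via a geometric approach*, Ann. Sc. Norm. Super. Pisa (5) 7 (2008), 741–791.

[GG] N. Ghoussoub, C. Gui, *On a conjecture of De Giorgi and some related problems*, Math. Ann. 311 (1998), 481–491.

[GT] D. Gilbarg, N. Trudinger, *Elliptic Partial Differential Equations of Second Order*, Springer, 2001.

[GXX] C. Gui, C. Xie, H. Xu, *On a classification of steady solutions to two-dimensional Euler equations*, arXiv preprint, 2024.

[HN] F. Hamel, N. Nadirashvili, *A Liouville theorem for the Euler equations in the plane*, Arch. Ration. Mech. Anal. 233 (2019).

[HZZ] L.-H. Huang, Y. Zhou, W. Zou, *Interior regularity for stable solutions of semilinear elliptic equations with sign-changing nonlinearities*, arXiv:2610.21641.

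[JOP] P.-E. Jabin, F. Otto, B. Perthame, *Line-energy Ginzburg–Landau models: zero-energy states*, Ann. Sc. Norm. Super. Pisa (5) 1 (2002).

[L+] Y. Liu, T. Luo, K. Wang, J. Wei, Y. Wei, K. Wu, *Stable De Giorgi conjecture of the Allen–Cahn equation in $\mathbb R^3$*, arXiv:2609.21680.

[M] L. Moschini, *New Liouville theorems for linear second order degenerate elliptic equations in divergence form*, Ann. Inst. H. Poincaré Anal. Non Linéaire 22 (2005), 11–23.

[O] OpenAI, *A positive resolution of De Giorgi's conjecture in dimension eight*, preprint, 2026, github.com/openai/math.

[SV] B. Sciunzi, D. Vuono, *Rigidity results via a Poincaré type formula for stable solutions of quasilinear anisotropic elliptic equations*, arXiv:2609.16959.

[SZ] P. Sternberg, K. Zumbrun, *Connectivity of phase boundaries in strictly convex domains*, Arch. Ration. Mech. Anal. 141 (1998), 375–400.

[V] S. Villegas, *Sharp Liouville theorems*, Adv. Nonlinear Stud. 21 (2021); arXiv:2003.09289.
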